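\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\title[A short classification of invariant subalgebras]{A short proof of the classification of invariant subalgebras in $L(\Z^2\rtimes SL_2(\Z))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jiang and Liu which lists the $G$-invariant von Neumann subalgebras of $L(G)$ for $G=\Z^2\rtimes SL_2(\Z)$. It uses only Fourier expansions and basic properties of conditional expectations, and it applies unchanged to $\Z^d\rtimes SL_d(\Z)$ for every $d\geq 2$. The classification of the factors of $SL_d(\Z)\curvearrowright\T^d$, which the earlier proofs quote, comes out as a corollary.
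\end{abstract}

\maketitle

\section{Introduction}

For a countable discrete group $G$, a von Neumann subalgebra $P\subseteq L(G)$ is called \emph{$G$-invariant} if $u_gPu_g^*=P$ for all $g\in G$. Each normal subgroup $H\lhd G$ gives the example $L(H)$. When there are no others, $G$ has the \emph{ISR property} of Amrutam and Jiang \cite{aj}. This is the case for higher rank lattices with trivial center \cite{kp}, for acylindrically hyperbolic groups with trivial amenable radical \cite{cds}, and for some amenable groups \cite{jz,dj}.

The group $\Z^2\rtimes SL_2(\Z)$ does not have the property, because the even functions on $\T^2$ form an invariant subalgebra \cite[Example 3.5]{aj}. Jiang and Liu \cite{jl} nevertheless determined all of its invariant subalgebras, and Jiang and Li \cite{jli} extended their result to every dimension. The statement is as follows, with $\tau$ denoting the canonical trace.

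\begin{thm}[{\cite{jl} for $d=2$, \cite{jli} for $d\geq 3$}]\label{thm}
Let $d\geq 2$ and $G=\Z^d\rtimes SL_d(\Z)$. The $G$-invariant von Neumann subalgebras of $L(G)$ are exactly the algebras $L(H)$ with $H\lhd G$ and the algebras
\[
A_n=\{x\in L(n\Z^d):\ \tau(xu_g)=\tau(xu_{g^{-1}})\ \text{for all } g\in G\},\qquad n\geq 0.
\]
\end{thm}

Both existing proofs rely on substantial outside results. In \cite{jl}, non-amenable subalgebras are handled by Ozawa's bi-exactness theorem \cite{ozawa} and a deformation/rigidity theorem of Chifan, Das and Sun \cite[Theorem 5.1]{cds}. Amenable ones are placed inside $L(\Z^2\rtimes\{\pm I\})$ by a theorem of Amrutam, Hartman and Oppelmayer \cite[Theorem A]{aho}, and a long case analysis follows. The proof in \cite{jli}, which also covers $d=2$, treats subfactors first and then subalgebras with non-trivial center. It uses the structure of invariant subfactors from \cite{cds} and the classification of $SL_d(\Z)$-invariant measures on $\T^d$ \cite[Proposition 9]{burger}. Both proofs also quote the classification of the factors of $SL_d(\Z)\curvearrowright\T^d$ due to Park \cite{park} and Witte \cite[Example 5.9]{wit}.

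The purpose of this note is to prove Theorem \ref{thm} without any of these results. In particular, the last of them becomes a consequence.

\begin{cor}[{\cite{park,wit}}]\label{cor}
For $d\geq 2$, the $SL_d(\Z)$-invariant von Neumann subalgebras of $L(\Z^d)\cong L^\infty(\T^d)$ are $L(n\Z^d)$ and $A_n$, for $n\geq 0$.
\end{cor}

We now describe the argument. Let $E$ be the conditional expectation onto an invariant subalgebra $P\neq\C$. There are three points.
\begin{itemize}
\item For $v\in\Z^d$, the element $E(u_v)$ is supported on the line through $v$. Reading off two coefficients in the identity $E(u_v)E(u_w)=E(u_vE(u_w))$ then determines $E$ on $L(\Z^d)$. In particular $P$ contains some $A_n$ with $n\geq1$.
\item The same conclusion applies to the invariant subalgebra $P'\cap L(G)$. So either this commutant is trivial, which gives $P=L(H)$ at once, or $P$ commutes with some $A_m$, $m\geq 1$, and lies in $L(\Z^d\rtimes\{\pm I\})$. Amenability plays no role in this dichotomy.
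\item The centralizer of \emph{every} element $g=(v,-I)$ projects onto a finite index subgroup of $SL_d(\Z)$. In the second case of the dichotomy this forces $E(u_g)\in\C u_g$, which replaces the case analysis of \cite{jl}.
\end{itemize}

The general tools are known, although we include their proofs. The method of restricting $E(u_g)$ by centralizers and then comparing coefficients in the bimodule identity comes from \cite{aj}, and is applied in \cite{jl} to the elements $(v,-I)$. The relation $u_g^*E(u_g)\in P'\cap L(G)$ comes from the work on invariant subfactors in \cite{cd,cds}. Proposition \ref{prop: general}(4) is the vanishing trick for characters of \cite{bekka} and \cite[Lemma 2.7]{dj}, applied to the character $g\mapsto\|E(u_g)\|_2^2$ of \cite{jz}. Jiang and Li \cite{jli} use it as we do, and they also compare a subfactor with its commutant. The computation of the commutant of $A_m$ is standard; see \cite{jli} and \cite[Lemma 4.2]{jx}, where the form of the argument used below is credited to Hanfeng Li. What we add is the direct calculation in Proposition \ref{prop: lattice}, its use for both $P$ and $P'\cap L(G)$, and the observation in Proposition \ref{prop: reflection}.

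Section \ref{section: preliminaries} contains the general tools, Section \ref{section: proof} the proofs of Theorem \ref{thm} and Corollary \ref{cor}, and Section \ref{section: remarks} some closing remarks.

\section{Preliminaries}\label{section: preliminaries}

Subalgebras are always unital. We write $\langle x,y\rangle=\tau(y^*x)$, so that each $x\in L(G)$ has the $\|\cdot\|_2$-convergent expansion $x=\sum_g\langle x,u_g\rangle u_g$. The \emph{support} of $x$ is the set of $g$ with $\langle x,u_g\rangle\neq0$. The trace preserving conditional expectation $E$ onto a subalgebra $P$ is $P$-bimodular and is the restriction of the orthogonal projection onto $L^2(P)$. It is therefore determined by the elements $E(u_g)$.

\begin{prop}\label{prop: general}
Let $G$ be a countable group, $P\subseteq L(G)$ a $G$-invariant von Neumann subalgebra, and $E$ the expectation onto $P$.
\begin{enumerate}
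\item $E(u_{hgh^{-1}})=u_hE(u_g)u_h^*$ for all $g,h\in G$. Every element of the support of $E(u_g)$ has a finite orbit under conjugation by the centralizer of $g$.
\item $u_g^*E(u_g)\in P'\cap L(G)$ for all $g\in G$.
\item If $E(u_g)\in\C u_g$ for all $g\in G$, then $P=L(H)$ for some $H\lhd G$.
\item If $g$ has conjugates $g_1,g_2,\dots$ with $E(u_{g_jg_i^{-1}})=0$ for all $i\neq j$, then $E(u_g)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Conjugation by $u_h$ is a unitary of $\ell^2(G)$ that maps $L^2(P)$ onto itself, so it commutes with $E$. Hence the Fourier coefficients of $E(u_g)$ are constant on the orbits of the centralizer of $g$. Being square summable, they vanish on the infinite orbits.

(2) For $x\in P$ we have $u_gxu_g^*\in P$, and so
\[
E(u_g)x=E(u_gx)=E\big((u_gxu_g^*)u_g\big)=u_gxu_g^*E(u_g).
\]
Multiply on the left by $u_g^*$.

(3) The set $H=\{g:u_g\in P\}$ is a normal subgroup, and the hypothesis gives $E(u_g)=0$ for $g\notin H$. So $E$ is the expectation onto $L(H)$.

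(4) Put $\xi_i=u_{g_i}^*E(u_{g_i})$. Since $E$ is trace preserving and bimodular,
\[
\langle\xi_i,\xi_j\rangle=\tau\big(E(u_{g_j})^*\,E(u_{g_jg_i^{-1}})\,E(u_{g_i})\big)=0\qquad(i\neq j).
\]
A bounded orthogonal sequence tends weakly to $0$. But by (1), we have $\langle\xi_i,1\rangle=\|E(u_{g_i})\|_2^2=\|E(u_g)\|_2^2$ for every $i$.
\end{proof}

From now on $V=\Z^d$ with $d\geq2$ and standard basis $e_1,\dots,e_d$, $\Gamma=SL_d(\Z)$, and $G=V\rtimes\Gamma$ with product $(v,\gamma)(w,\delta)=(v+\gamma w,\gamma\delta)$. We set
\[
K=V\rtimes(\Gamma\cap\{\pm I\}),
\]
so that $K=V$ when $d$ is odd. By the Euclidean algorithm, the $\Gamma$-orbit of a non-zero $z\in V$ consists of all vectors whose coordinates have the same greatest common divisor $\gcd(z)$. We also identify $L(V)$ with $L^\infty(\T^d)$. A non-zero trigonometric polynomial is non-zero almost everywhere, so it is not a zero divisor in $L(V)$.

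\begin{prop}\label{prop: lines}
Let $E$ be the expectation onto a $G$-invariant subalgebra $P$.
\begin{enumerate}
\item For $0\neq v\in V$, the support of $E(u_v)$ is contained in $V\cap\Q v$.
\item If $E(u_v)=0$ for all $0\neq v\in V$, then $P=\C$.
\end{enumerate}
\end{prop}

\begin{proof}
If $g=(w,\gamma)\notin V$, then its $V$-conjugates $(w+z-\gamma z,\gamma)$, $z\in V$, form an infinite subset of the coset $Vg$. Part (2) now follows from Proposition \ref{prop: general}(4). Since $V$ centralizes $v$, Proposition \ref{prop: general}(1) also shows that $E(u_v)$ is supported in $V$.

Given $w\in V\setminus\Q v$, choose a homomorphism $\lambda:V\to\Z$ with $\lambda(v)=0\neq\lambda(w)$. The transvections $z\mapsto z+k\lambda(z)v$, $k\in\Z$, lie in $\Gamma$, fix $v$, and move $w$ to infinitely many points. Hence $w$ is not in the support of $E(u_v)$.
\end{proof}

\section{Proof of Theorem \ref{thm} and Corollary \ref{cor}}\label{section: proof}

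The algebra $A_n$ consists of the fixed points of the automorphism $u_z\mapsto u_{-z}$ of $L(nV)$. This automorphism commutes with conjugation by $G$, so $A_n$ is $G$-invariant. So is $L(H)$ for $H\lhd G$. To see that there are no others, let $P$ be $G$-invariant, with expectation $E$. We first compute $E$ on $L(V)$.

\begin{prop}\label{prop: lattice}
If $P\neq\C$, then there are $n\geq1$ and $c\in\{0,\frac12\}$ such that for all $z\in V$,
\begin{equation}\label{eq: formula}
E(u_z)=\begin{cases}(1-c)u_z+c\,u_{-z}&\text{if }z\in nV,\\ 0&\text{if }z\notin nV.\end{cases}
\end{equation}
Thus $E(L(V))$ is $L(nV)$ if $c=0$ and $A_n$ if $c=\frac12$. In both cases $A_n\subseteq P$.
\end{prop}

\begin{proof}
By Propositions \ref{prop: lines}(2) and \ref{prop: general}(1), there is a least $n\geq 1$ with $E(u_{ne_1})\neq0$, and
\begin{equation}\label{eq: minimal}
E(u_z)=0\quad\text{whenever } z\neq0 \text{ and } \gcd(z)<n.
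\end{equation}
Put $v=ne_1$ and $w=ne_2$. By Proposition \ref{prop: lines}(1) and equivariance, there are scalars $c_t$, $t\in\frac1n\Z$, such that
\[
E(u_z)=\sum_t c_tu_{tz}\qquad\text{for all }z\in\Gamma v.
\]
The orbit $\Gamma v$ contains $w$ and $v\pm w$. We have $c_1=\|E(u_v)\|_2^2>0$ and $c_0=\tau(u_v)=0$. Moreover $c_t=\langle u_v,E(u_{tv})\rangle=0$ for $0<|t|<1$, by \eqref{eq: minimal}.

\medskip
\textbf{Step 1}: formula \eqref{eq: formula} holds for $z=v$.

Expanding $E(u_v)E(u_w)=E(u_vE(u_w))$ in $\ell^2(G)$ gives
\begin{equation}\label{eq: key}
\sum_{t,r}c_tc_r\,u_{tv+rw}=\sum_{|r|\geq1}c_r\,E(u_{v+rw}).
\end{equation}
Let $|t|>1$. The coefficient of $u_{tv+w}$ on the left is $c_tc_1$. On the right it is $0$, because $E(u_{v+rw})$ is supported on the line through $v+rw$, and this line contains $tv+w$ only for $r=1/t$. Hence $c_t=0$ for all $t\neq\pm1$.

The right side of \eqref{eq: key} is now $c_1E(u_{v+w})+c_{-1}E(u_{v-w})$, and the coefficient of $u_{-v-w}$ gives $c_{-1}^2=c_1c_{-1}$. Also $c_1=\|E(u_v)\|_2^2=c_1^2+|c_{-1}|^2$. Therefore $(c_1,c_{-1})$ is $(1,0)$ or $(\frac12,\frac12)$, and we take $c=c_{-1}$. In both cases
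\[
b:=u_v+u_{-v}\in P.
\]

\textbf{Step 2}: formula \eqref{eq: formula} holds for all $z$.

The sequences $(u_{kv})_k$ and $(u_{-kv})_k$ satisfy the recurrence $y_{k+1}=by_k-y_{k-1}$. As $b\in P$, so does $(E(u_{kv}))_k$. Formula \eqref{eq: formula} is true for $z=0$ and $z=v$, so it is true for $z=kv$ for all $k\geq0$. By equivariance it is true on $nV$.

If $z\notin nV$, then $z\in\Gamma(me_2)$ for some $m$ not divisible by $n$. Since $\gcd(n,m)<n$, \eqref{eq: minimal} gives
\[
b\,E(u_{me_2})=E(u_{ne_1+me_2})+E(u_{-ne_1+me_2})=0.
\]
As $b$ is not a zero divisor in $L(V)$, we get $E(u_{me_2})=0$, and so $E(u_z)=0$.
\end{proof}

Next we apply this to the relative commutant of $P$.

\begin{prop}\label{prop: dichotomy}
If $P'\cap L(G)\neq\C$, then $P\subseteq L(K)$.
\end{prop}

\begin{proof}
The algebra $P'\cap L(G)$ is $G$-invariant. By Proposition \ref{prop: lattice}, there is $m\geq1$ such that it contains $b_z:=u_z+u_{-z}$ for all $z\in mV$. Let $x\in P$ and write $x=\sum_{\gamma\in\Gamma}x_\gamma u_\gamma$ with $x_\gamma\in L(V)$. From $xb_z=b_zx$ we obtain
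\[
x_\gamma(b_{\gamma z}-b_z)=0\qquad(\gamma\in\Gamma,\ z\in mV).
\]
If $\gamma\neq\pm I$, there is $z\in mV$ with $\gamma z\neq\pm z$, because two proper subspaces cannot cover $\Q^d$. Then $b_{\gamma z}-b_z$ is a non-zero trigonometric polynomial, so $x_\gamma=0$.
\end{proof}

It remains to deal with the elements of $K\setminus V$.

\begin{prop}\label{prop: reflection}
If $P\subseteq L(K)$, then $E(u_g)\in\C u_g$ for every $g=(v,-I)\in K$.
\end{prop}

\begin{proof}
Since $K=V\sqcup Vg$, we can write $E(u_g)=x+yu_g$ with unique $x,y\in L(V)$. Let $\Gamma(2)$ be the group of $\gamma\in\Gamma$ with $\gamma\equiv I\pmod 2$. For such $\gamma$, the element
\[
h=\big(\tfrac12(v-\gamma v),\,\gamma\big)
\]
belongs to $G$, and $hg=gh=(\frac12(v+\gamma v),-\gamma)$. Conjugation by $u_h$ thus fixes $u_g$ and $E(u_g)$, and it acts on $L(V)$ by $u_z\mapsto u_{\gamma z}$. So the Fourier coefficients of $x$ and $y$ are constant on $\Gamma(2)$-orbits. As $\Gamma(2)$ has finite index in $\Gamma$, its orbits in $V\setminus\{0\}$ are infinite. Hence $x,y\in\C$, and $x=\tau(E(u_g))=\tau(u_g)=0$.
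\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $P$ be $G$-invariant. We may assume $P\neq\C=A_0$.

\textbf{Case 1}: $P'\cap L(G)=\C$. Then $P=L(H)$ for some $H\lhd G$, by parts (2) and (3) of Proposition \ref{prop: general}.

\textbf{Case 2}: $P'\cap L(G)\neq\C$. By Proposition \ref{prop: dichotomy}, $P\subseteq L(K)$, so $E(u_g)=0$ for $g\notin K$. Together with Proposition \ref{prop: reflection}, this shows that $E(u_g)\in\C u_g$ for all $g\notin V$.

If $E(u_g)=0$ for all $g\notin V$, then $P=E(L(V))$, which is $L(nV)$ or $A_n$ by Proposition \ref{prop: lattice}. Otherwise $u_g\in P$ for some $g=(v,-I)$, and then
\[
u_{2e_1}=(u_{e_1}u_gu_{e_1}^*)u_g^*\in P.
\]
This forces $c=0$ in \eqref{eq: formula}. Hence $E(u_g)\in\C u_g$ for all $g\in G$, and Proposition \ref{prop: general}(3) gives $P=L(H)$ with $H\lhd G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The listed algebras are $\Gamma$-invariant. Conversely, a $\Gamma$-invariant subalgebra $P\subseteq L(V)$ is $G$-invariant and equals $E(L(V))$. So $P=\C=A_0$, or Proposition \ref{prop: lattice} applies.
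\end{proof}

\section{Remarks and open questions}\label{section: remarks}

Jiang and Liu deduce from Theorem \ref{thm} that, for $d=2$, the algebra $L(K)$ is the largest invariant subalgebra with the Haagerup property \cite[Corollary 1.2]{jl}. Their deduction needs one further fact: every normal subgroup of $G$ with the Haagerup property lies in $K$ \cite[Proposition 2.10]{js}. We have not tried to simplify that part.

Our argument uses three features of $\Gamma$: it contains the transvections, its orbits on $V$ are given by the greatest common divisor, and $\Gamma(2)$ has finite index. It therefore proves the same classification, word for word, for $\Z^d\rtimes GL_d(\Z)$.

It does not apply to Valette's groups $\Z^{k+1}\rtimes GL_2(\Z)$, $k\geq2$, in which $GL_2(\Z)$ acts on binary forms of degree $k$; these are the subject of \cite[Question 4.2]{jl}. There some non-zero vectors have finite stabilizer, and the proof of Proposition \ref{prop: lines}(1) breaks down.

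\begin{question}
Can the conditional expectation onto an invariant subalgebra of $L(\Z^{k+1}\rtimes GL_2(\Z))$ still be computed on $L(\Z^{k+1})$ from the bimodule identity alone?
\end{question}

\end{document}
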